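# First Law for NUT-Charged AdS Black Holes without Axial Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

The first law with NUT charge has been established for explicit families of metrics, with Misner charges defined on tubes around a symmetry axis. We derive it from the Einstein equations for general stationary vacuum AdS black holes in every even dimension. The only symmetry assumed is the horizon generator. The topology, the boundary metric and the NUT charges are arbitrary, and cosmic strings are allowed. In four dimensions the Misner charge is the boundary value of the twist potential, and it makes no reference to Misner strings. For axisymmetric solutions we obtain a general formula for the Misner string angular momentum, and we recover the Kerr Taub-NUT AdS first law as a special case. We also prove the existence of infinite-dimensional families of NUT-charged black holes with no axial symmetry, to which the new law applies.

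## 1 Introduction

A Lorentzian NUT black hole can have entropy $A/4$ and obey a first law, provided that a Misner potential $\psi$ and a Misner charge $N$ are added to its variables [1]. The charge was identified with a Komar integral over tubes surrounding the Misner strings, and rotation was included, in [2]. Hernández Rodríguez and Rodriguez [3] extended this to Kerr Taub-NUT AdS. Their law involves a Misner string angular momentum $J_s$, which they found was not captured by the Brown–York charges.

Later work has added electromagnetic charges, asymmetric strings and other choices of variables [4–6], and has used surface charge methods [7]. Recently Wu and Wu [8] included the conical deficits of the Kerr–Newman–NUT–AdS metric, and argued that tension terms are missing from [3]. All these laws concern explicit solutions with finitely many parameters. The tube construction also depends on the presence of Misner strings, so it is not a universal definition of $N$, as stressed in [9]. The general first law for asymptotically locally AdS spacetimes [10] uses a global time slice, which a NUT charge obstructs.

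In this paper we derive the first law without using any explicit solution. In even dimension $D$ it reads

$$
dE=\sum T\,dS+\sum_I\psi_I\,dN_I+\sum\lambda\,d\mu+V\,dP+\delta\mathcal W ,\tag{1}
$$

and the corresponding Smarr relation is

$$
(D-3)E=(D-2)\Big(\sum TS+\sum_I\psi_IN_I\Big)-2PV .\tag{2}
$$

Here $E$ is the Brown–York energy of the horizon generator, and the unlabelled sums run over horizons or over cosmic strings of tension $\mu$. There is one pair $(\psi_I,N_I)$ for each independent two-cycle of the space of orbits. The term $\delta\mathcal W$ is the work done in deforming the conformal boundary. Rotation enters through the boundary geometry as seen by the horizon generator.

Several ingredients come from earlier work. We use the symplectic potential of Iyer and Wald [11], the variation of the renormalized volume [12], and the thermodynamic length of cosmic strings [13]. The twist potential [14] appears in the action of gravitational instantons [15]. The analogy between the Misner charge and a magnetization was noted in [16]. The closest precedent is Appendix C of [17], where a heat magnetization is written as a bulk integral by coupling a black hole to an infinitesimal flux. Our Misner charge is the analogous quantity at finite NUT flux. The existence proof adapts the complex-metric method of [18] to nonzero NUT charge.

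Section 2 defines the spacetimes. Section 3 introduces their charges and derives (2). Section 4 proves (1), applies it to axisymmetric solutions and to Kerr Taub-NUT AdS, and states the existence theorem. Section 5 is a discussion. We set Newton's constant to one and use signature $(-,+,\dots,+)$.

## 2 Stationary AdS black holes with NUT charge

Let $g$ solve $R_{\mu\nu}=-(d/l^2)g_{\mu\nu}$ in dimension $D=d+1$, with $d\ge3$ odd. Let $\xi$ be the Killing vector that generates the horizons. We do not assume that $\xi$ is timelike. Its orbits outside the horizons form the interior of a compact $d$-manifold $X$. The boundary of $X$ consists of horizon cross sections $H$ and a cross section $B$ of conformal infinity.

Over a patch of $X$ we have $\xi=\partial_t$ and

$$
g=g_{00}\,\vartheta^2+2g_{0i}\,\vartheta\,dx^i+g_{ij}\,dx^idx^j,\qquad \vartheta=dt+\mathcal A,\qquad F=d\mathcal A .\tag{3}
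$$

Between patches, $t\to t+f(x)$ and $\mathcal A\to\mathcal A-df$. Thus $g_{00},g_{0i},g_{ij}$ and $F$ are globally defined on $X$. We may shift $\vartheta$ by a one-form on $X$. This changes the components and $F$, but leaves the metric and the class $[F]\in H^2(X,\mathbb R)$ unchanged.

This class is the NUT charge. Misner strings are the Dirac strings of $\mathcal A$, and they appear if one insists on a single coordinate $t$. All our quantities are built from stationary tensors and can be evaluated patch by patch. We never identify $t$ periodically, so $[F]$ is not quantized.

We impose three standard regularity conditions.

**(i) Horizons.** Near $H$ there are coordinates $(\rho,y^A)$ such that $g$ is smooth and non-degenerate in $x^\pm=\pm\rho e^{\pm\kappa t}$ and $y^A$. The surface gravity $\kappa>0$ may differ between components. We choose $\mathcal A$ to be pulled back from $H$.

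**(ii) Infinity.** Near $B$ the metric has the Fefferman–Graham form [19]

$$
g=\frac{l^2}{z^2}\big(dz^2+\gamma_z\big),\qquad \gamma_z=\gamma+z^2\gamma_2+\dots+z^{d-1}\gamma_{d-1}+z^d\gamma_d+O(z^{d+1}).\tag{4}
$$

Only even powers occur below $z^d$, and $\operatorname{tr}\gamma_d=0$. The expansion may be differentiated. The stationary Lorentzian metric $\gamma$ is arbitrary, and we choose $\mathcal A$ to be pulled back from $B$.

**(iii) Cosmic strings.** There may be finitely many disjoint conical defects of codimension two. Near each one there is a local Killing vector $\eta=\partial_\phi$, with $\phi\sim\phi+2\pi$. The metric is smooth in $\rho\cos K\phi$, $\rho\sin K\phi$ and the remaining coordinates, where $K=1-4\mu$. We choose $\mathcal A$ smooth and $\eta$-invariant. Where a string meets $H$ or $B$, both local descriptions hold together.

In a *smooth family*, $X$ and these coordinates are fixed, while $l,\kappa,\mu,F$ and the functions above depend smoothly on a parameter. We write $\delta$ for the derivative along the family, and $\delta'$ for the variation of the components in (3) with $\vartheta$ held fixed.

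## 3 Charges and generalized Smarr relation

### 3.1 Thermodynamic quantities

Each horizon has $T=\kappa/2\pi$ and $S=A/4$, and the pressure is $P=d(d-1)/(16\pi l^2)$. We write f.p. for the constant term of a quantity as the cutoff in $z$ is removed. By the parity of (4), none of our integrals has a logarithmic divergence.

For a cosmic string, $\lambda$ is the finite part of its world-volume per unit $t$. The free energy is

$$
\mathcal G=\frac{d}{8\pi l^2}\,\mathcal V,\qquad \mathcal V=\text{f.p.}\int_X\sqrt{-g}\,d^dx .\tag{5}
$$

This is the usual renormalized action per unit time. Indeed, the Lagrangian is $(R-2\Lambda)/16\pi=-d/(8\pi l^2)$, and by (4) the Gibbons–Hawking term and the counterterms have no finite part.

### 3.2 Brown–York charges

The traceless boundary stress tensor [19] and the energy are

$$
\tau_{ab}=\frac{d\,l^{d-1}}{16\pi}(\gamma_d)_{ab},\qquad E=-\int_B\sqrt{-\gamma}\;\tau^a{}_b\,\vartheta_a\,\xi^b .\tag{6}
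$$

The one-form $\vartheta$ takes the place of the normal to a time slice. A surface of constant $z$ has induced metric $h=(l/z)^2\gamma_z$ and extrinsic curvature $\mathcal K^a{}_b=l^{-1}\big(1-\tfrac z2\gamma_z^{-1}\partial_z\gamma_z\big)^a{}_b$. Since $\sqrt{-\gamma_z}$ has no $z^d$ term,

$$
\text{f.p.}\,\sqrt{-h}\;\mathcal K^a{}_b=-8\pi\sqrt{-\gamma}\;\tau^a{}_b .\tag{7}
$$

### 3.3 Misner charges

Project the Komar bivector to $X$:

$$
W^{ij}=\sqrt{-g}\;\nabla^i\xi^j .
$$

This density does not depend on the choice of $t$. It is conserved, $\partial_iW^{ij}=0$, because $\nabla_\mu\nabla^\mu\xi^\nu=(d/l^2)\xi^\nu$ and $\xi^j=0$. We pair it with a flux by

$$
\mathcal X[F]=\frac1{16\pi}\,\text{f.p.}\int_XW^{ij}F_{ij}\,d^dx .\tag{8}
$$

Choose $\vartheta$ so that $F=\sum_In_IF_I$, where the fixed forms $F_I$ represent a basis of $H^2(X,\mathbb R)$. For $n_I\ne0$ we define

$$
\psi_I=\frac1{8\pi n_I},\qquad N_I=8\pi n_I^2\,\mathcal X[F_I].\tag{9}
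$$

Then $\sum\psi_IN_I=\mathcal X[F]$ and $-\sum N_I\,\delta\psi_I=\mathcal X[\delta F]$. The quantities $\mathcal X[F_I]$ themselves are regular at $n_I=0$.

In four dimensions the Misner charge is a boundary integral. Take a single black hole, $X=[0,1]\times H$, with $H$ oriented and of any genus. Conservation of $W$ gives locally

$$
W^{ij}=8\pi\,\epsilon^{ijk}\partial_k\chi ,\tag{10}
$$

so $\chi$ is the twist potential of $\xi$. By (i), $W^{\rho A}\to0$ at the horizon, and so $d\chi$ pulls back to zero there. Since $X$ retracts onto $H$, the function $\chi$ is globally defined. We fix it by $\chi|_H=0$ and write $\chi_\infty=\text{f.p.}\,\chi$. Stokes' theorem and (7) give

$$
\mathcal X[F]=\int_B\chi_\infty F,\qquad \sqrt{-\gamma}\;\tau^A{}_b\,\xi^b=\epsilon^{BA}\partial_B\chi_\infty ,\tag{11}
$$

where $B$ has the boundary orientation. Thus $\chi_\infty$ is the magnetization whose curl is the boundary energy current. The Brown–York tensor determines it only up to a constant, and the horizon fixes that constant.

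### 3.4 Komar integral and Smarr relation

Since $\vartheta_\nu\xi^\nu=1$, the Killing equation gives

$$
\nabla_\mu\big(\vartheta_\nu\nabla^\mu\xi^\nu\big)=\tfrac12F_{\mu\nu}\nabla^\mu\xi^\nu+\frac d{l^2}.
$$

Integrate over $X$ and take the finite part. The right side gives $8\pi(\mathcal X[F]+\mathcal G)$. By (7), the flux at infinity is $8\pi E$. At a horizon, (i) gives

$$
\int_H\sqrt{-g}\;\nabla^\rho\xi^t\to\kappa A=8\pi TS,\tag{12}
$$

which enters with a minus sign. There is no flux into a cosmic string, because the vector is bounded there. Therefore

$$
\mathcal G=E-\sum TS-\mathcal X[F].\tag{13}
$$

Now define

$$
V=\frac{E-(d-1)\mathcal G}{2P}=\frac E{2P}-\mathcal V .\tag{14}
$$

Eliminating $\mathcal G$ between (13) and (14) gives (2). We show below that this $V$ is conjugate to $P$.

## 4 First law

### 4.1 General stationary black holes

**Theorem 1.** *Along every smooth family of the black holes of Section 2,*

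$$
\delta\mathcal G=-\sum S\,\delta T+\mathcal X[\delta F]+\sum\lambda\,\delta\mu-\frac12\int_B\sqrt{-\gamma}\;\tau^{ab}\delta'\gamma_{ab}+(d-1)\,\mathcal G\,\frac{\delta l}l .\tag{15}
$$

*Proof.* A constant rescaling of $g$ leaves $\gamma,F,T,\mu$ fixed. It multiplies $\mathcal G,S,\mathcal X,\lambda,\tau$ by the same factor as $l^{d-1}$. This accounts for the last term, so we may set $\delta l=0$.

On shell, the Lagrangian density varies by $\partial_i\big(\sqrt{-g}\,\Theta^i(\delta g)\big)$ in each patch, where

$$
16\pi\,\Theta^\mu(k)=\nabla_\nu k^{\mu\nu}-\nabla^\mu k^\nu{}_\nu .
$$

We use one identity three times. Let $\zeta$ be a Killing vector, and let $\alpha$ be a $\zeta$-invariant one-form with $\alpha(\zeta)$ constant. The tensor $2\alpha_{(\mu}\zeta_{\nu)}$ has constant trace, and $\zeta^\nu\nabla_\nu\alpha^\mu=\alpha^\nu\nabla_\nu\zeta^\mu$. Hence

$$
8\pi\,\Theta^\mu\big(2\alpha_{(\cdot}\zeta_{\cdot)}\big)=\alpha_\nu\nabla^\nu\zeta^\mu+\tfrac12\zeta^\mu\,\nabla_\nu\alpha^\nu .\tag{16}
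$$

*Bulk.* From (3), $\delta g_{\mu\nu}=\delta'g_{\mu\nu}+2\,\delta\mathcal A_{(\mu}\xi_{\nu)}$. The first term is globally defined, but the second is not when $[F]$ varies. By (16), the second term contributes $\delta\mathcal A_jW^{ji}/8\pi$ to $\sqrt{-g}\,\Theta^i$. As $W$ is conserved, the divergence of this is $-W^{ij}\delta F_{ij}/16\pi$, which is again globally defined. Thus

$$
\delta\mathcal G=\mathcal X[\delta F]-\text{f.p.}\int_X\partial_i\big(\sqrt{-g}\,\Theta^i(\delta'g)\big).\tag{17}
$$

It remains to evaluate three fluxes.

*Horizons.* By (i), $\delta'g$ is a smooth tensor plus $2(\delta\kappa/\kappa)\,dt_{(\mu}\xi_{\nu)}$. The smooth part has no flux as $\rho\to0$, since $\sqrt{-g}=O(\rho)$. By (16) and (12), the remainder has flux $-A\,\delta\kappa/8\pi$ towards increasing $\rho$. This is an inner boundary, so it contributes $-S\,\delta T$ to (17).

*Cosmic strings.* By (iii), $\delta'g$ is a smooth tensor plus $2(\delta K/K)\,d\phi_{(\mu}\eta_{\nu)}$. As $\rho\to0$, the density $\sqrt{-g}\,\nabla^\phi\eta^\rho$ tends to $-K$ times the world-volume density. By (16) the contribution is $-\lambda\,\delta K/4=\lambda\,\delta\mu$.

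Where a string meets a horizon, each singular term is only inversely proportional to its own radial coordinate, while $\sqrt{-g}$ contains both radial coordinates as factors. Neither term therefore contributes to the other flux.

*Infinity.* Here $\delta'g=\delta'h$ is tangential. With $\hat n$ the outward unit normal,

$$
16\pi\,\hat n_\mu\Theta^\mu=-\mathcal K^{ab}\delta'h_{ab}-\hat n^\mu\partial_\mu\big(h^{ab}\delta'h_{ab}\big).
$$

After multiplying by $\sqrt{-h}=(l/z)^d\sqrt{-\gamma_z}$, we need the terms of odd order $z^d$, which must contain $\gamma_d$ or its variation. The trace $h^{ab}\delta'h_{ab}=2\,\delta\ln\sqrt{-\gamma_z}$ has no such term. The only one comes from $z\partial_z\gamma_z$ in $\mathcal K$, and it gives the flux $\frac12\int_B\sqrt{-\gamma}\,\tau^{ab}\delta'\gamma_{ab}$. Substituting the three fluxes in (17) proves (15). $\square$

To obtain (1), we measure boundary lengths in units of $l$, as is customary:

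$$
\gamma=\hat\gamma_{00}\,\vartheta^2+2l\,\hat\gamma_{0A}\,\vartheta\,dy^A+l^2\hat\gamma_{AB}\,dy^Ady^B .
$$

Let $\delta\mathcal W$ be the part of $-\frac12\int_B\sqrt{-\gamma}\,\tau^{ab}\delta'\gamma_{ab}$ due to varying $\hat\gamma$. The rest of $\delta'\gamma_{ab}$ is $2(\gamma_{ab}-\vartheta_{(a}\xi_{b)})\,\delta l/l$. Since $\tau$ is traceless, it contributes $-E\,\delta l/l$. By (14), the terms in $\delta l$ then add up to $V\delta P$. Using (9) and (13), we arrive at (1).

The energy $E-\mathcal X[F]=\mathcal G+\sum TS$ is independent of the choice of $\vartheta$. Its first law contains $\mathcal X[\delta F]$ in place of $\sum\psi_I\,dN_I$. This is the general form of the formulation proposed in [4].

### 4.2 Axial symmetry and the Misner string angular momentum

Let $D=4$, and suppose that the horizon is a sphere and that there is an axial symmetry. Away from the two axes use coordinates $(t,\varphi)$, with $\varphi\sim\varphi+2\pi$, in which $\xi=\partial_t+\Omega\,\partial_\varphi$. On each axis one vector

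$$
\zeta_\pm=\partial_\varphi-c_\pm\partial_t
$$

vanishes, and it rotates the normal plane at a rate $k_\pm$. The constants $c_\pm$ are the Misner string strengths. We assume $1+\Omega c_\pm>0$. Let $y$ run from the $-$ pole to the $+$ pole, and let $\chi_\pm$ be the values of $\chi_\infty$ at the poles. We treat both axes as cosmic strings, possibly of zero tension.

**Corollary.** *With $\delta\gamma$ taken at fixed $(t,y,\varphi)$,*

$$
\delta\mathcal G=-S\,\delta T-(J_{BY}+J_s)\,\delta\Omega+\sum_\pm\Big(\mathcal N_\pm\,\delta c_\pm-\tfrac14\ell_\pm\,\delta k_\pm\Big)-\frac12\int_B\sqrt{-\gamma}\;\tau^{ab}\delta\gamma_{ab}+2\mathcal G\frac{\delta l}l .\tag{18}
$$

*Here $J_{BY}=\int_B\sqrt{-\gamma}\,\tau^t{}_\varphi$ and*

$$
\ell_\pm=\frac{\lambda_\pm}{1+\Omega c_\pm},\qquad \mathcal N_\pm=\frac{\pm2\pi\chi_\pm+\frac14\Omega k_\pm\lambda_\pm}{(1+\Omega c_\pm)^2},\qquad J_s=\sum_\pm c_\pm\Big(c_\pm\mathcal N_\pm-\tfrac14k_\pm\ell_\pm\Big).\tag{19}
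$$

*Proof.* The angle on $X$ is $\phi=\varphi-\Omega t$, and we orient $B$ by $dy\wedge d\phi$. The rotation generators of (iii) are $\eta_\pm=\zeta_\pm/(1+\Omega c_\pm)$. Take $\mathcal A=\mathcal A_\phi(y)\,d\phi$. Regularity requires $\vartheta(\eta_\pm)=0$ on the axes, so

$$
\mathcal A_\phi(y_\pm)=\frac{c_\pm}{1+\Omega c_\pm},\qquad 1-4\mu_\pm=\frac{k_\pm}{1+\Omega c_\pm}.\tag{20}
$$

The two variations of the boundary metric are related by

$$
\delta'\gamma_{ab}=\delta\gamma_{ab}+2\,\delta\Omega\;dt_{(a}(\partial_\varphi)_{b)}-2\,\delta\mathcal A_{(a}\xi_{b)} .
$$

The second term gives $-J_{BY}\,\delta\Omega$ in (15). By (11), $\sqrt{-\gamma}\,\tau^\phi{}_b\xi^b=\partial_y\chi_\infty$. The third term therefore combines with $\int_B\chi_\infty\,\delta F$ into the total derivative $2\pi[\chi_\infty\,\delta\mathcal A_\phi]_{y_-}^{y_+}$. Inserting the variations of (20) and collecting the coefficients of $\delta c_\pm$, $\delta k_\pm$ and $\delta\Omega$ gives (18) and (19). $\square$

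The Misner variables of [2,3] correspond to

$$
\psi_\pm=\pm\frac1{4\pi c_\pm},\qquad \psi_\pm N_\pm=c_\pm\mathcal N_\pm .
$$

Applying (18) to a rescaling of $t$ gives

$$
-\int_B\sqrt{-\gamma}\;\tau^t{}_t=\mathcal G+TS+\Omega(J_{BY}+J_s)+\sum_\pm\psi_\pm N_\pm .\tag{21}
$$

Equation (19) identifies what the Brown–York calculation of [3] leaves out. The string angular momentum is determined by the boundary magnetization at the poles and by the string lengths.

### 4.3 Kerr Taub-NUT AdS

The metric of [3], with its string distribution parameter $s$ included, is

$$
\begin{aligned}
g={}&-\frac\Delta\Sigma\Big[dt+(2s+2n\cos\theta-a\sin^2\theta)\frac{d\varphi}\Xi\Big]^2+\frac{\Delta_\theta}\Sigma\Big[a\,dt-(r^2+a^2+n^2-2as)\frac{d\varphi}\Xi\Big]^2\\
&+\frac\Sigma\Delta\,dr^2+\frac{\Sigma\sin^2\theta}{\Delta_\theta}\,d\theta^2 .
\end{aligned}
$$

Here $p=n+a\cos\theta$, $\Sigma=r^2+p^2$, $\Xi=1-a^2/l^2$, and

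$$
\Delta_\theta=\sin^2\theta\Big(1-\frac{4an\cos\theta+a^2\cos^2\theta}{l^2}\Big),\qquad \Delta=\frac{r^4}{l^2}+b\,r^2-2mr+q,
$$

with $b=1+(a^2+6n^2)/l^2$ and $q=(a^2-n^2)(1+3n^2/l^2)$.

Put $Z=r_+^2+a^2+n^2-2as$, and assume $Z>0$ and $\Xi>4|an|/l^2$. Then

$$
T=\frac{\Delta'(r_+)}{4\pi Z},\qquad S=\frac{\pi Z}\Xi,\qquad \Omega=\frac{a\Xi}Z,\qquad c_\pm=\frac{2(s\pm n)}\Xi,\qquad k_\pm=1\mp\frac{4an}{l^2\Xi}.
$$

The free energy and the stress tensor are given in [3]:

$$
\mathcal G=\frac m{2\Xi}-\frac{r_+(r_+^2+a^2+3n^2)}{2\Xi l^2},\qquad \tau^{ab}=\frac m{8\pi l^2}\big(3\,\delta^a_t\delta^b_t+\gamma^{ab}\big).
$$

The latter gives $J_{BY}=m(a-3s)/\Xi^2$. In Appendix A we find

$$
\chi_\infty=\frac{mp\,(p^2+3r_+^2)-2Lr_+^3}{8\pi Z^2},\qquad L=n\Big(1+\frac{4n^2-a^2}{l^2}\Big),\tag{22}
$$

and hence

$$
\ell_\pm=-r_+,\qquad \mathcal N_\pm=\pm\frac18\Big[\frac{3(n\pm a)r_+}{l^2}-\frac{n\mp a}{r_+}\Big(1+\frac{3n^2}{l^2}\Big)\Big].\tag{23}
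$$

Substituting in (19) and using $\Delta(r_+)=0$, the total angular momentum is

$$
J=J_{BY}+J_s=\frac Z{2r_+\Xi^2}\Big[(a-s)\Big(1+\frac{3n^2}{l^2}\Big)+(a-3s)\frac{r_+^2}{l^2}\Big].
$$

At $s=0$, the quantities $J$, $J_s$ and $\psi_\pm N_\pm$ are exactly those that [3] obtained from tube integrals. For $l\to\infty$ and any $s$, the value of $J_s$ agrees with [6].

The two tension terms in (18) cancel, because $\ell_+=\ell_-$ and $k_++k_-=2$. This is why the law of [3] holds despite the unequal conical deficits pointed out in [8].

Finally, $\gamma_{tt}=-1$ and $\int_B\sqrt{-\gamma}=4\pi l^2/\Xi$. The last two terms of (18) are therefore

$$
-\frac m{2l^2}\,\delta\Big(\frac{l^2}\Xi\Big)+2\mathcal G\,\frac{\delta l}l=J_0\,\delta\Omega_\infty+V_0\,\delta P,
$$

where

$$
J_0=\frac{am}{\Xi^2},\qquad \Omega_\infty=-\frac a{l^2},\qquad V_0=\frac{4\pi}{3\Xi}\Big[r_+(r_+^2+a^2+3n^2)+\frac{a^2m}\Xi\Big].
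$$

The left side of (21) equals $m/\Xi=M+\Omega_\infty J_0$, with $M=m/\Xi^2$. Thus, for $c_\pm\neq0$,

$$
dM=T\,dS+\Omega\,dJ-\Omega_\infty\,dJ_0+\psi_+dN_++\psi_-dN_-+V_0\,dP ,
$$

and all of $r_+,a,n,s,l$ may vary. The case $s=0$ is the main result of [3].

### 4.4 Black holes without axial symmetry

Taub-NUT AdS solutions with higher genus horizons already have no axial symmetry, and Theorem 1 covers them. We now show that it also covers infinite-dimensional families. Recall the spherical Taub-NUT AdS metric,

$$
g_n=-f\vartheta^2+\frac{dr^2}f+(r^2+n^2)\,d\Omega^2,\qquad f=\frac{\Delta|_{a=0}}{r^2+n^2},\qquad F=2n\,\mathrm{vol}_{S^2}.
$$

Its temperature is $\big(1+3(r_+^2+n^2)/l^2\big)/(4\pi r_+)$, and its boundary metric is $-\vartheta^2+l^2d\Omega^2$.

**Theorem 2.** *Fix $l$ and $r_+>0$ with $r_+\ne l/\sqrt3$. The following holds for all real $n$ outside a discrete set that does not contain $0$. Let $T$ be a constant, and let $u,\sigma,F$ be a smooth function, metric and two-form on $S^2$. If these data are sufficiently $C^4$-close to those of $g_n$, there is a black hole as in Section 2, without cosmic strings, with temperature $T$, flux $F$ and boundary metric $\gamma=-u^2\vartheta^2+\sigma$. Smooth families of data give smooth families of black holes.*

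The proof is in Appendix B. A conformal Killing vector of $\gamma$ that commutes with $\xi$ projects to a Killing vector of $\sigma/u^2$. A generic metric on $S^2$ has none, so generic data have no axial symmetry.

On these families $T,u,\sigma$ and $F$ are independent. At fixed $u,\sigma,l$, Theorem 1 gives

$$
S=-\frac{\partial\mathcal G}{\partial T},\qquad \chi_\infty(y)=\frac{\delta\mathcal G}{\delta F(y)},\qquad \frac{\delta S}{\delta F(y)}=-\frac{\partial\chi_\infty(y)}{\partial T}.
$$

The action and the boundary data therefore determine both the area law and the Misner charge, with no freedom to redistribute terms between them.

## 5 Discussion

The first law with NUT charge follows from the Einstein equations and a single Killing vector. It requires neither axial symmetry, nor a Killing–Yano tensor, nor a choice of Misner strings. The Misner term is the response of the action to a change in the cohomology class of the flux $F$. The two Misner charges of an axisymmetric black hole come from the values of one function, $\chi_\infty$, at the two poles.

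Theorem 1 also accounts for the failure of the area law in the Euclidean approach [15]. Misner's periodicity condition forces $F\propto1/T$. With the other data fixed, (15) then gives $-d\mathcal G/dT=S+\mathcal X[F]/T$. The extra entropy is the magnetization term.

We have treated vacuum solutions with non-degenerate horizons in even dimensions. In odd dimensions the logarithmic term in (4) would have to be included. Theorem 2 is local in the space of boundary data, and we have not determined its exceptional values of $n$. These questions, and the inclusion of matter, remain open here.

## A Twist potential of Kerr Taub-NUT AdS

We take $a>0$; the final formulas extend analytically to other values. Introduce $\tilde\sigma=-\varphi/(a\Xi)$ and $\tilde t=t+(a^2+n^2-2as)\tilde\sigma$. The metric becomes

$$
g=-\frac\Delta\Sigma(d\tilde t-p^2d\tilde\sigma)^2+\frac Y\Sigma(d\tilde t+r^2d\tilde\sigma)^2+\Sigma\Big(\frac{dr^2}\Delta+\frac{dp^2}Y\Big),
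$$

where $Y=a^2\Delta_\theta=p^4/l^2-bp^2+2Lp+q$. In these coordinates

$$
\xi=\frac{r_+^2\partial_{\tilde t}-\partial_{\tilde\sigma}}Z,\qquad d\phi=-\frac{a\Xi}Z\,(d\tilde t+r_+^2d\tilde\sigma).
$$

Put $\Pi=r_+^2+p^2$. We have $\nabla_p\xi_\nu=\frac12(\partial_pg_{\nu\mu})\xi^\mu$, and $\sqrt{-g}=\Sigma/(a\Xi)$ in the coordinates $(t,r,p,\phi)$. The component $W^{p\phi}=8\pi\,\partial_r\chi$ of (10) then gives

$$
16\pi Z^2\,\partial_r\chi=-\Pi^2\,\partial_p\frac{Y-\Delta}\Sigma+\Pi Y'-2pY .
$$

The first term is a total derivative in $r$:

$$
\partial_p\frac{Y-\Delta}\Sigma=\partial_r\Big[\frac{2pr}{l^2}+\frac{2(mp-Lr)}\Sigma\Big].
$$

Integrate from $r_+$. Terms linear in $r$ have no finite part, since $r=l^2/z+O(z)$. Hence

$$
16\pi Z^2\chi_\infty=\frac{2pr_+\Pi^2}{l^2}+2\Pi\,(mp-Lr_+)+r_+(2pY-\Pi Y').\tag{24}
$$

Expanding and using $\Delta(r_+)=0$ gives (22).

At the poles $p=n\pm a$ we have $Y=0$, $Y'=\mp2a\Xi k_\pm$ and $1+\Omega c_\pm=\Pi/Z$. The world-sheet density of an axis is $(\Pi/Z)\,dr$, so $\lambda_\pm=-r_+\Pi/Z$ and $\ell_\pm=-r_+$. The two equations $\Delta(r_+)=Y(p)=0$ imply

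$$
2(mp-Lr_+)=\Pi\Big(\frac{pr_+}{l^2}+\frac q{pr_+}\Big),
$$

where $q/p=-(n\mp a)(1+3n^2/l^2)$. Insert this in (24) and then in (19). The term in $Y'$ cancels $\frac14\Omega k_\pm\lambda_\pm$, leaving (23).

## B Proof of Theorem 2

Set $l=1$ and fix $0<\nu<1$. On an asymptotically hyperbolic manifold with defining function $x$, write $C^{k,\nu}_{3/2}=x^{3/2}C^{k,\nu}$, with Hölder norms taken in the metric. We use two published results.

**(a)** On a smooth asymptotically hyperbolic Riemannian four-manifold, consider $\Delta_L+6$ on symmetric two-tensors, where $\Delta_L$ is the Lichnerowicz Laplacian, and $\nabla^*\nabla+3$ on one-forms. Both are Fredholm of index zero from $C^{2,\nu}_{3/2}$ to $C^{0,\nu}_{3/2}$, and their kernels equal their $L^2$ kernels [20, Theorem C, Propositions D and E].

**(b)** For the Riemannian spherical Schwarzschild–AdS$_4$ metric with $r_+\ne1/\sqrt3$, the operator $\Delta_L+6$ has no $L^2$ kernel [21, Theorem 1.1].

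**Step 1: a fixed manifold for all NUT charges.** Let $\mathcal M=\mathbb R^2\times S^2$, with polar coordinates $(\rho,\mathsf t)$ on $\mathbb R^2$. Put $r=r_++\rho^2$ and $x=1/r$. We consider complex tensors on $\mathcal M$ that are invariant under $\partial_{\mathsf t}$. The substitution $d\mathsf t\to i\kappa\vartheta$ turns them into stationary tensors with flux $F$. We call a tensor *real* if its image is real.

Smooth invariant metrics are built from $d\rho^2+\rho^2d\mathsf t^2$, $\rho\,d\rho$, $\rho^2d\mathsf t$ and $dy^A$, with coefficients smooth in $\rho^2$ and $y$. Their images are smooth in $x^\pm$, which gives condition (i).

Define the *twisted* connection and curvature by substituting $d\mathsf t\to d\mathsf t+i\kappa\mathcal A$, computing, and substituting back. This is smooth at $\rho=0$, because in Cartesian coordinates it adds $i\kappa\mathcal A\,(-X^2,X^1)$ to $(dX^1,dX^2)$. The results correspond to the Lorentzian connection and curvature, so they are independent of the local choice of $\mathcal A$.

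At a given point, choose $\mathcal A$ and its symmetrized derivative to vanish. This shows that, on invariant tensors, twisting changes the covariant derivative by an algebraic term of size $|F||\xi|=O(x)$. From now on geometric operators are twisted unless stated otherwise.

**Step 2: the linear problem.** The metric $g_n$ is the image of

$$
\tilde g_n=\frac f{\kappa^2}\,d\mathsf t^2+\frac{dr^2}f+(r^2+n^2)\,d\Omega^2 .
$$

This is a smooth, asymptotically hyperbolic Riemannian metric. Indeed, $\Delta/r$ has positive derivative for $r>0$, so $f/(r-r_+)>0$ for $r\ge r_+$ and every real $n$.

Consider the twisted operators $\Delta_L+6$ and $\nabla^*\nabla+3$ of $\tilde g_n$, acting on invariant tensors. They differ from the untwisted ones by first-order operators with $O(x)$ coefficients. Such operators are compact from $C^{2,\nu}_{3/2}$ to $C^{0,\nu}_{3/2}$. By (a), the twisted operators are Fredholm, and they depend analytically on $n$.

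At $n=0$ the first is invertible by (b), and the second by positivity. By the analytic Fredholm theorem, both are invertible for all $n$ outside a discrete set. Fix such an $n$. Both operators preserve reality, so they are also invertible on real tensors.

**Step 3: the nonlinear problem.** Given the data, set

$$
g_0=\tilde g_n+\beta(x)\,x^{-2}(\tilde\gamma-\tilde\gamma_n),\qquad \tilde\gamma=\frac{u^2}{\kappa^2}\,d\mathsf t^2+\sigma,\qquad \kappa=2\pi T .
$$

Here $\tilde\gamma_n$ is the background value of $\tilde\gamma$, and $\beta$ is a cutoff equal to one near $x=0$ and zero near $\rho=0$. Since $x^2g_0=dx^2+\tilde\gamma+O(x^2)$, the conformal transformation law of the Ricci tensor gives $|\mathrm{Ric}(g_0)+3g_0|=O(x^2)$. For $g=g_0+h$ consider

$$
Q=R_{\mu\nu}(g)+3g_{\mu\nu}-\nabla_{(\mu}v_{\nu)},\qquad v^\mu=g^{\alpha\beta}\big(\Gamma(g)-\Gamma(g_0)\big)^\mu_{\alpha\beta}.
$$

This is a smooth map of the $C^4$ data and of real $h\in C^{2,\nu}_{3/2}$, with values in $C^{0,\nu}_{3/2}$. It vanishes at the background, where its derivative in $h$ is $\frac12(\Delta_L+6)$. The implicit function theorem gives a unique small solution $h$ of $Q=0$, depending smoothly on the data. It is smooth in the interior by elliptic regularity.

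The Bianchi identity gives $(\nabla^*\nabla-\mathrm{Ric}(g))\,v=0$, and Schauder estimates put $v$ in $C^{2,\nu}_{3/2}$. This operator is close to the invertible operator $\nabla^*\nabla+3$ of Step 2, so $v=0$. The image of $g$ is therefore a real Einstein metric. It is Lorentzian because it is close to $g_n$.

**Step 4: derivatives along the boundary.** We use the parameter trick of [22]. The construction commutes with rotations $R$ of $S^2$, so uniqueness gives $R^*h=h(R^*\text{data})$. For smooth data, the right side is a smooth function of $R$ with values in $C^{2,\nu}_{3/2}$.

Hence all angular derivatives of $h$, and their derivatives along a smooth family, lie in $C^{2,\nu}_{3/2}$. Schauder estimates for $Q=0$ and its derivatives put them in $C^{k,\nu}_{3/2}$ for every $k$. In Lorentzian terms,

$$
\bar g=x^2g=dx^2+\gamma+O(x^{3/2}).
$$

Here and below, each $O$-estimate persists under $x\partial_x$ (or $z\partial_z$), angular derivatives and parameter derivatives.

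**Step 5: the Fefferman–Graham expansion.** The function $z=xe^w$ is a geodesic defining function if

$$
2\langle dx,dw\rangle_{\bar g}+x|dw|^2_{\bar g}=\frac{1-|dx|^2_{\bar g}}x=O(x^{1/2}).
$$

Solve for $\partial_xw$ and integrate the characteristics with $x$ as the time. Their equations are continuous in $x$ and smooth in the other variables, so there is a solution $w=O(x^{3/2})$ near the boundary. The flow of the gradient of $z$ changes the coordinates by $O(z^{5/2})$. It brings the metric to the form $z^{-2}(dz^2+\gamma_z)$, with $\gamma_z=\gamma+O(z^{3/2})$.

Put $\pi=\partial_z\gamma_z=O(z^{1/2})$ and $\bar\pi=\operatorname{tr}(\gamma_z^{-1}\pi)$. The Einstein equations in this gauge [19] are

$$
z\,\partial_z\bar\pi-\bar\pi=O(z|\pi|^2),\qquad z\,\partial_z\pi-2\pi=\bar\pi\,\gamma_z+2z\,\mathrm{Ric}(\gamma_z)+O(z|\pi|^2),
$$

where the remainders are algebraic and quadratic in the tensor $\pi$.

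The first equation gives $\bar\pi=\bar\pi_1z+O(z^2)$, and the second then gives $\pi=O(z)$. Returning to the first, we get $\bar\pi=\bar\pi_1z+O(z^3)$. The right side of the second is now $z\big(\bar\pi_1\gamma+2\,\mathrm{Ric}(\gamma)\big)+O(z^3)$. Integrating it gives

$$
\partial_z\gamma_z=2z\gamma_2+3z^2\gamma_3+O(z^3).
$$

Since $\bar\pi$ has no $z^2$ term, $\operatorname{tr}\gamma_3=0$. Finally, shift $\vartheta$ near $B$ so that $\mathcal A$ is pulled back from $B$ in the new coordinates. This establishes (ii), with smooth dependence on the parameter. $\square$
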